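\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How to renormalize a random growing network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the renormalization group for the random-cluster model (percolation, Ising and Potts models) on small-world networks grown by stochastic transformations of edges. For any finite connected transformation that keeps the edge and can close a loop over it, we prove that order survives at arbitrarily weak coupling, and we find the order parameter up to a bounded factor. In particular, if new vertices are attached to both ends of random edges and a fraction $t$ of the edges is then retained, the relative size of the giant component is of order $e^{-1/t}$.
\end{abstract}

\maketitle

Dorogovtsev, Mendes, and Samukhin \cite{dms02} proposed to grow networks by random transformations of edges, and suggested that these transformations could support a real space renormalization group. The closest later results concern the relative size $M$ of the giant component when a fraction $t$ of the edges is retained. They are:

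\begin{itemize}
\item[(i)] the qualitative estimate $M\sim\exp[-\ln(1+2q)/(qt)]$ of Dorogovtsev \cite{d03}, for edges that acquire a triangle with probability $q$ per step (there $M$ counts edges),

\item[(ii)] the estimate $M\sim(\ell+1)^{-1/t^{\ell-1}}$ of Rozenfeld and ben-Avraham \cite{rb07}, for edges that always acquire a polygon with $\ell+1$ sides,

\item[(iii)] the form $M\propto t\exp(-\alpha/t^{\ell-1})$ of Sun, Ziff, and Bianconi \cite{szb20}, for random mixtures of polygons, with $\alpha$ expressed through an undetermined scaling function,

\item[(iv)] the rigorous theories of percolation on general hierarchical lattices of Alves, Baldasso, Moreira, and Teixeira \cite{abmt26} and of Neroli \cite{n26}. These assume a deterministic transformation that removes the edge, which excludes small worlds.
\end{itemize}

The estimates (i)--(iii) are not proved, and they cover only percolation and only polygons. Spin models present a further obstacle. The renormalized couplings are random, and the recursion for their mean is not closed. On a related lattice, Hinczewski and Berker \cite{hb06} iterated the whole distribution numerically.

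Here we obtain $M$ rigorously, up to a bounded factor, for general transformations and any number of Potts states, with the quenched disorder of the growth fully included. The result corrects (i)--(iii). As in Refs.~\cite{rb07,szb20,hk10}, we follow a crossing probability together with a linear recursion for cluster sizes. The main new step is to control the fluctuations of the first and its correlation with the second.

Let $H$ be a random simple connected graph with two terminals $a$ and $b$. It takes finitely many values, and its law is symmetric under $a\leftrightarrow b$. The network $G_0$ is the edge $ab$. At each step every edge, independently and with probability $q\in(0,1]$, is replaced by a fresh copy of $H$. This gives a network $G_n$ with $N_n$ vertices and $E_n$ edges. We also consider continuous growth, $q\to0$ with $\tau=qn$, in which every edge is transformed at unit rate. Brackets $\langle\cdot\rangle$ denote averages over all the randomness.

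Let $s_k$ be the mean number of paths of length $k$ from $a$ to $b$ in $H$. We assume that $H$ always contains the edge $ab$ and that $s_k>0$ for some $k\ge2$. The least such $k$ is denoted by $\ell$. Let $m$ be the mean number of edges of $H$ and $\mu$ the mean degree of $a$ in $H$, so that $m\ge2\mu-1>\mu>1$. For any quantity $z$ we write $z_q=1+q(z-1)$.

Note that keeping the edge is exactly the condition for a logarithmic diameter. If the edge is kept, the diameter is $O(n)$. If not, then $s_1<1$, and by convexity the distance $D_n$ between $a$ and $b$ obeys
$\langle D_{n+1}^{-r}\rangle\le(1-q+q\sum_ks_kk^{-r})\langle D_n^{-r}\rangle$.
For large $r$ the factor is less than one, so $D_n$ grows exponentially.

The random-cluster measure \cite{g06} on a graph with edge parameters $\mathbf x=(x_e)$ gives a set $\eta$ of open edges the probability
\begin{equation}
\phi_{\mathbf x}(\eta)\propto Q^{\beta(\eta)}\prod_{e\in\eta}x_e\prod_{e\notin\eta}(1-x_e),
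\label{rc}
\end{equation}
where $Q>0$ and $\beta(\eta)$ is the number of independent loops of $\eta$. On $G_n$ we put all $x_e=t$. Then $Q=1$ is bond percolation, $Q=2$ is the Ising model with $t=\tanh(J/T)$, and an integer $Q\ge2$ is the Potts model.

The answer involves two functions computed on $H$ alone. Let the column $\chi_i$ be $(1,0)^T$ if vertex $i$ is joined by open edges to exactly one terminal, $(0,1)^T$ if it is joined to both, and zero otherwise. Let $\eta_e$ indicate that $e$ is open. For an edge $e=ij$ of $H$ define a $2\times2$ matrix by its columns,
\begin{equation}
L_e(\mathbf x)=\left(\frac{\phi_{\mathbf x}[(\chi_i+\chi_j)(1-\eta_e)]}{2(1-x_e)},\ \frac{\phi_{\mathbf x}[\chi_i\eta_e]}{x_e}\right).
\label{Le}
\end{equation}
With all parameters equal to $x$, put
\begin{equation}
f(x)=\langle\phi_x(a\leftrightarrow b)\rangle-x,\qquad L(x)=\Big\langle\sum_eL_e(x)\Big\rangle .
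\end{equation}
Then $f(x)=s_\ell x^\ell+O(x^{\ell+1})$, and $L(0)$ has rows $(\mu,2\mu-2)$ and $(0,1)$. Let $\lambda(x)$ be the eigenvalue of $L(x)$ with $\lambda(0)=\mu$. It is analytic near $0$, and its left eigenvector $u(x)$ can be chosen analytic with $u(0)=(1,2)$.

\medskip\noindent
{\bf Theorem.} {\em For all $Q>0$ and $0<t<1$, the fraction of vertices in the largest cluster of $G_n$ converges in probability to a constant $M>0$, and the fraction in the second largest converges to zero. There is $\varepsilon>0$ such that, for $t\le\varepsilon/2$,
\begin{equation}
\ln M=-\int_t^{\varepsilon}\frac{\ln[m_q/\lambda_q(x)]}{q\,f(x)}\,dx+\Big(1+\frac{\ell}{2}\ln\frac{m_q}{\mu_q}\Big)\ln t+O(1).
\label{main}
\end{equation}
Both $\varepsilon$ and the bound on the $O(1)$ term depend only on $Q$ and the law of $H$. The same holds for continuous growth as $\tau\to\infty$, with
\begin{equation}
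\ln M=-\int_t^{\varepsilon}\frac{m-\lambda(x)}{f(x)}\,dx+\ln t+O(1).
\label{cont}
\end{equation}}

\medskip
Potts spins are obtained by colouring the clusters independently \cite{g06}. So $M$ is also the spontaneous magnetization, and the critical temperature is infinite. By Eq.~(\ref{main}), $\ln M$ is a polynomial of degree $\ell-1$ in $1/t$, plus a multiple of $\ln t$, plus a bounded term. The leading term does not depend on $Q$:
\begin{equation}
\ln M\simeq-\frac{\ln(m_q/\mu_q)}{(\ell-1)\,q\,s_\ell\;t^{\ell-1}} .
\label{lead}
\end{equation}
This differs from the coefficients in (i) and (ii), and it determines $\alpha$ in (iii).

Clustered networks, $\ell=2$, have a closed formula. Equation~(\ref{delta}) below gives $f=s_2x^2+[s_3+(Q-2)s_2]x^3+O(x^4)$, since in $H-ab$ two different $a$--$b$ paths, or such a path and a loop, use at least four edges. Also $\lambda'(0)=(1,2)L'(0)(1,0)^T=\kappa$, the mean number of two-step paths that start at $a$ in $H$. Writing $\asymp$ for equality up to a bounded factor, we get
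\begin{equation}
M\asymp t^{\rho}\Big(\frac{\mu_q}{m_q}\Big)^{1/(qs_2t)},\qquad
\rho=1-\frac{\kappa}{s_2\mu_q}+\Big[1-\frac{s_3+(Q-2)s_2}{qs_2^2}\Big]\ln\frac{m_q}{\mu_q}.
\end{equation}
For a triangle, $m=3$, $\mu=\kappa=2$, $s_2=1$, and $s_3=0$. One limiting case, $q=1$, is the pseudofractal graph \cite{dgm02}, where
\begin{equation}
M\asymp t^{(3-Q)\ln(3/2)}\,(2/3)^{1/t}.
\end{equation}
For percolation the power of $t$ is thus $2\ln(3/2)$, rather than $1$ as in (iii). The opposite limit is the network of Ref.~\cite{dms01}, in which each new vertex is attached to both ends of a uniformly chosen edge. Here Eq.~(\ref{cont}) gives
\begin{equation}
M\asymp t^{1-Q}e^{-1/t}.
\end{equation}
That is, $M\asymp e^{-1/t}$ for percolation and $M\asymp(T/J)e^{-T/J}$ for the Ising model. A singularity of the type $e^{-{\rm const}/t}$ is known for percolation on the Barab\'asi--Albert model \cite{r05}.

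Longer loops produce more terms. For a polygon, summing over the position of $e$ gives $(1,2)L(x)=2(1-x)^{-1}(1,2)+O(x^\ell)$, so $\lambda=2/(1-x)+O(x^\ell)$. For percolation on squares with $q=1$ we have $f=x^3(1-x)$, and
\begin{equation}
\ln M=-\frac{\ln2}{2t^2}+\frac{1-\ln2}{t}+\frac{5\ln2-1}{2}\,\ln t+O(1).
\end{equation}
The form (iii) therefore misses an exponentially large factor.

We now carry out the renormalization and prove the theorem. Positive constants $c$ and $C$, and those implicit in $O$ and $\asymp$, depend only on $Q$ and the law of $H$. They never depend on $t$, $q$, or $n$. Put $\hat Q=\max(Q,1/Q)$.

\medskip
(a) {\em The exact recursion.} Suppose that a graph is obtained from a graph $\Gamma$ by replacing each edge $e$ by a two-terminal block. Call a block crossed if its terminals are joined inside it. Let $X_e$ be the probability of this for the block in isolation. The number $\beta$ of a configuration is the sum of the numbers $\beta$ within the blocks and the number $\beta$ of the set of crossed edges of $\Gamma$. This has two consequences.

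First, the crossed edges have the law $\phi_{\mathbf X}$ on $\Gamma$. Given this set, the blocks are independent, each with its own measure conditioned on being crossed or uncrossed.

Second, let $B$ be one block and $R$ the rest of the graph. The full measure $\phi$ and the measures of the two parts in isolation satisfy
\begin{equation}
\hat Q^{-1}\,\phi_B\otimes\phi_R\le\phi\le\hat Q\,\phi_B\otimes\phi_R .
\label{dens}
\end{equation}

For a given realization of $G_n$, let $X_n$ be its crossing probability. Let the column $W_n$ contain the expected numbers of inner (non-terminal) vertices joined to exactly one terminal and to both. We use the norm $\|W\|=|W_1|+2|W_2|$, and write $x_n=\langle X_n\rangle$ and $w_n=\langle W_n\rangle$. Thus $x_0=t$ and $w_0=0$.

With probability $1-q$, the network $G_{n+1}$ is a copy of $G_n$. Otherwise it is $H$ with independent copies of $G_n$ on its edges, and the first consequence gives
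\begin{equation}
X'=X_{ab}+\Delta,\qquad W'=\sum_eL_e(\mathbf X)W_e+U,\qquad U=\sum_{i\ne a,b}\phi_{\mathbf X}[\chi_i].
\label{rec}
\end{equation}
Here $W'$ has been averaged over the two orientations of each block. This is harmless, since turning a block over changes neither its law nor $\mathbf X$. If $Y$ is the crossing probability of $H-ab$ with parameters $\mathbf X$, then
\begin{equation}
\Delta=Y\,\frac{(1-X_{ab})[1+(Q-1)X_{ab}]}{1+(Q-1)X_{ab}Y}.
\label{delta}
\end{equation}

The normalizing factor in Eq.~(\ref{rc}) for $H$ is bounded away from zero. Hence $\Delta$, $L_e$, and $U$ are smooth on the closed cube $0\le X_e\le1$. Every configuration counted in $Y$ contains an $a$--$b$ path $\gamma$ of $H-ab$. So $\Delta=\sum_\gamma g_\gamma(\mathbf X)\prod_{e\in\gamma}X_e$ with smooth $g_\gamma$. With $\Pi=\sum_\gamma\prod_{e\in\gamma}X_e$ we have $Y\asymp\Pi$, and
\begin{equation}
c(1-X_{ab})\Pi\le\Delta\le C\Pi,\qquad
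\Big|\frac{\partial\Delta}{\partial X_{ab}}\Big|\le C\Pi,\qquad
\Big|\frac{\partial^2\Delta}{\partial X_e^2}\Big|\le C\sum_\gamma\prod_{e'\in\gamma\setminus e}X_{e'} .
\label{bounds}
\end{equation}
If all parameters other than $X_{ab}$ vanish, then $L_{ab}=I$ and $U=0$. Therefore $L_{ab}-I$, $\partial L_{ab}/\partial X_{ab}$, and $U$ are $O(\sum_{e\ne ab}X_e)$. With positive probability $H$ has an inner neighbour of $a$, so $\|\langle U\rangle\|\asymp x_n$.

\medskip
(b) {\em The flow of the coupling.} The variable $\Pi$ is independent of $X_{ab}$, and $\langle\Pi\rangle\asymp x_n^\ell$. Hence
\begin{equation}
cq\,x_n^\ell(1-x_n)\le x_{n+1}-x_n\le Cq\,x_n^\ell .
\label{flow}
\end{equation}
So $x_n$ increases to $1$. Let $t\le\varepsilon/2$, and let $n_*$ be the first $n$ with $x_n\ge\varepsilon$. For small $\varepsilon$, Eq.~(\ref{flow}) gives $x_{n_*}\le2\varepsilon$, $qn_*\ge1$, and
\begin{equation}
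\sum_{n<n_*}qx_n^\ell\asymp\varepsilon .
\label{sum}
\end{equation}
In (b) and (c) we take $n<n_*$, and the constants do not depend on $\varepsilon$.

Let $V_n$ be the variance of $X_n$. By Eq.~(\ref{bounds}), $|{\rm cov}(X_{ab},\Delta)|\le Cx_n^\ell V_n$ and $\langle\Delta^2\rangle\le C\langle X_n^2\rangle^\ell$. Thus
\[
V_{n+1}\le V_n+Cq\,[x_n^\ell V_n+(x_n^2+V_n)^\ell].
\]
We claim that
\begin{equation}
V_n\le K_1x_n^{\ell+1}.
\label{var}
\end{equation}
This holds for $n=0$. If it holds for $n$ and $K_1\varepsilon\le1$, then $V_{n+1}-V_n\le Cqx_n^{2\ell}$ with $C$ independent of $K_1$. By Eq.~(\ref{flow}), $x_{n+1}^{\ell+1}-x_n^{\ell+1}\ge cqx_n^{2\ell}$. The choice $K_1=C/c$ closes the induction.

Now replace the variables $X_e$ in $\langle\Delta\rangle$ by $x_n$, one at a time. The linear Taylor term has zero mean. By Eq.~(\ref{bounds}) the mean remainder is $O(x_n^{\ell-1}V_n)$. Therefore
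\begin{equation}
x_{n+1}=x_n+qf(x_n)+O(qx_n^{2\ell}).
\label{mean}
\end{equation}

\medskip
(c) {\em The flow of the cluster.} The variables $X_n$ and $W_n$ are dependent. We measure this dependence by
\[
r_n=\|\langle(X_n-x_n)W_n\rangle\|+\langle(X_n-x_n)^2\|W_n\|\rangle .
\]
Average $L_e$ over the blocks other than $e$, and then expand it in $X_e$ about $x_n$ with a second-order remainder. This gives $\langle L_eW_e\rangle=L_e(x_n)w_n+O(r_n+V_n\|w_n\|)$ for each $H$. Hence
\begin{equation}
w_{n+1}=(1-q)w_n+q\big[L(x_n)w_n+\langle U\rangle+O(r_n+x_n^\ell\|w_n\|)\big].
\label{w}
\end{equation}

Next we show that
\begin{equation}
r_{n+1}\le(1+Cqx_n)\,r_n+Cq\,x_n^\ell(\|w_n\|+x_n).
\label{r}
\end{equation}
Centring $X_{n+1}$ at $x_n$ instead of $x_{n+1}$ changes $r_{n+1}$ by at most $3(x_{n+1}-x_n)\|w_{n+1}\|$. The last term of Eq.~(\ref{r}) absorbs this, because $\|w_{n+1}\|\le C(\|w_n\|+x_n)$. The case of no transformation then contributes at most $(1-q)r_n$.

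In the other case, which has weight $q$, replace $X'$ by $X_{ab}$. Since $\langle X_n\|W_n\|\rangle\le x_n\|w_n\|+r_n$, this costs at most
\[
3\langle\Delta\|W'\|\rangle\le C\big(x_n^\ell\|w_n\|+x_n^{\ell-1}r_n+x_n^{\ell+1}\big).
\]
It remains to multiply the terms of $W'$ by $\delta=X_{ab}-x_n$ and by $\delta^2$. For $e\ne ab$, the centred variable $\delta$ is independent of $W_e$, and $L_e$ is Lipschitz in $X_{ab}$. These terms therefore contribute $O(V_n\|w_n\|)$. In the same way $U$ contributes $O(V_n)$. For $e=ab$, the matrix averaged over the other blocks is $I+O(x_n)$ and has derivative $O(x_n)$. This term contributes at most $(1+Cx_n)r_n$. Together with Eq.~(\ref{var}), these bounds prove Eq.~(\ref{r}).

The cluster grows faster than $r_n$ can. Precisely,
\begin{equation}
r_n\le K_2x_n^\ell\|w_n\| .
\label{rbound}
\end{equation}
Indeed, $r_0=0$. Suppose that Eq.~(\ref{rbound}) holds for $n$ and that $K_2\varepsilon\le1$. Multiply Eq.~(\ref{w}) by the row $(1,2)$ and use $\mu>1$. For small $\varepsilon$ we get
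\begin{equation}
\|w_{n+1}\|\ge\|w_n\|+cq(\|w_n\|+x_n).
\label{grow}
\end{equation}
Equation~(\ref{r}) gives $r_{n+1}\le x_n^\ell[K_2\|w_n\|+2Cq(\|w_n\|+x_n)]$. Neither $c$ nor $C$ depends on $K_2$, so $K_2=2C/c$ closes the induction.

Put $y_n=u(x_n)w_n\asymp\|w_n\|$. Since $u(x_{n+1})-u(x_n)=O(qx_n^\ell)$, Eqs.~(\ref{w}) and (\ref{rbound}) reduce to the scalar recursion
\[
y_{n+1}=\Lambda_ny_n+qb_n,\qquad \Lambda_n=\lambda_q(x_n)+O(qx_n^\ell),\qquad b_n\asymp x_n .
\]
Its solution is $y_{n_*}=\big(\prod_{n<n_*}\Lambda_n\big)\sum_{j<n_*}qb_j/\prod_{i\le j}\Lambda_i$. For small $\varepsilon$ the sum is $\asymp t$, because $1+cq\le\Lambda_i\le1+Cq$, $t\le x_j\le t(1+Cq\varepsilon)^j$, and $qn_*\ge1$. Using Eq.~(\ref{sum}), we obtain
\begin{equation}
\|w_{n_*}\|\asymp t\prod_{n<n_*}\lambda_q(x_n).
\label{prod}
\end{equation}
From now on $\varepsilon$ is fixed. Equations~(\ref{sum}) and (\ref{grow}) also give $\|w_{n_*}\|\ge c$.

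\medskip
(d) {\em The giant cluster.} Here $t\in(0,1)$ is arbitrary, except where $n_*$ appears. The number $E_n$ is a Galton--Watson process whose offspring number is bounded and at least one, with mean $m_q$ and variance $O(q)$. So $\langle E_n\rangle=m_q^n$ and $\langle E_n^2\rangle\le Cm_q^{2n}$. Moreover, $E_n/m_q^n$ has an almost surely positive limit, and the same is true of $E(\tau)e^{-(m-1)\tau}$ for continuous growth \cite{an72}. Also $N_n\asymp E_n$, since a transformation that adds edges adds a vertex.

Cut $G_n$ into the blocks grown from the edges of $G_{n-k}$. They are independent copies of $G_k$. Let $B$ be the block of an edge $e_0$, and let $e_1,e_2,\dots$ be the successive ancestors of $e_0$. The siblings of $e_j$ are the other edges of the copy of $H$, if any, that replaced $e_{j+1}$. They grow into copies of $G_{k+j}$. Call $B$ {\em anchored} if the blocks of all siblings of all the $e_j$ are crossed.

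If $B$ is anchored, then an end $v$ of $e_0$, determined by the ancestry alone, is joined to $a$ outside $B$. To see this, take the first $j$ for which $e_j$ is not the kept edge $e_{j+1}$. (If there is none, take $v=a$.) The edge $e_j$ has the same ends as $e_0$. The graph $H-e_j$ contains the kept edge and joins some end $v$ of $e_j$ to both terminals. So the block of $e_{j+1}$ is crossed, and $v$ is joined to its ends. At every later level all blocks of the connected graph $H$ are crossed, which carries the connection to $a$.

For each $j$, the mean number of pairs formed by an edge $e_0$ and a sibling of $e_j$ is at most $Cqm_q^{n-k}$. The block of the sibling is independent of the descendants of $e_j$. By Eq.~(\ref{dens}), it is uncrossed with probability at most $\hat Q(1-X)$, where $X$ is its crossing probability. This bound holds both under $\phi$ and under the measure $\phi_R$ of the complement of $B$. Call $B$ {\em bad} if it is unanchored or uncrossed. The mean number of bad blocks under $\phi$, and the mean of $\sum_B\phi_R(B\text{ is unanchored})$, are then at most $Cm_q^{n-k}\theta_k$, where
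\begin{equation}
\theta_k=1-x_k+q\sum_{j\ge k}(1-x_j)\le Cx_i^{-\ell}\,e^{-cqx_i^\ell(k-i)}\qquad(0\le i\le k).
\label{theta}
\end{equation}
The inequality follows from Eq.~(\ref{flow}).

Let $S_n$ be the size of the cluster of $a$, and let $N_B$ be the number of inner vertices of $B$. Let $\xi_B$ count the inner vertices joined to the terminals of $B$. If $B$ is crossed we use its actual configuration for this count, and otherwise a fresh one conditioned on crossing. By (a), the pairs $(N_B,\xi_B)$ are independent and identically distributed given $G_{n-k}$. A block that is not bad contributes exactly $\xi_B$ inner vertices to $S_n$, so
\[
\Big|S_n-\sum_B\xi_B\Big|\le N_{n-k}+\sum_{B\text{ bad}}N_B .
\]
Put $M^{(k)}=\langle\xi_B\rangle/\langle N_B\rangle$. We bound the sum over bad blocks by the Cauchy--Schwarz inequality, and the centred sum $\sum_B(\xi_B-M^{(k)}N_B)$ by its variance. This gives
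\begin{equation}
m_q^{-n}\big\langle|S_n-M^{(k)}N_n|\big\rangle\le C\big[m_q^{-k}+\theta_k^{1/2}+m_q^{-(n-k)/2}\big].
\label{lln}
\end{equation}
Any other cluster either lies inside one block or avoids the inner vertices of all blocks that are not bad. As $\max_BN_B\le(\sum_BN_B^2)^{1/2}$, the right side of Eq.~(\ref{lln}) also bounds the mean size of the largest such cluster, divided by $m_q^n$.

Letting $n\to\infty$ shows that $M^{(k)}$ converges to a limit $M$, with $|M^{(k)}-M|\le C(m_q^{-k}+\theta_k^{1/2})$. Now take $k=\lfloor n/2\rfloor$, and $i=0$ in Eq.~(\ref{theta}). For fixed $t$ we find that
\begin{equation}
m_q^{-n}\big\langle|S_n-MN_n|\big\rangle\to0\quad\text{as }qn\to\infty,\text{ uniformly in }q,
\label{unif}
\end{equation}
and likewise for the largest other cluster. This proves the convergence in probability.

It remains to estimate $M$. An inner vertex of $B$ can reach $a$ only through a terminal of $B$. So Eq.~(\ref{dens}) gives $\langle S_n\rangle\le Cm_q^{n-k}(1+\|w_k\|)$. For a lower bound, use Eq.~(\ref{dens}) and the independence of $B$ from $R$ and $v$. On average $\|w_k\|/2$ inner vertices are joined to $v$ inside $B$. Hence $\langle S_n\rangle\ge cm_q^{n-k}\|w_k\|$ as soon as $\theta_k$ is below a small constant. Thus
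\begin{equation}
c\,m_q^{-k}\|w_k\|\le M\le C\,m_q^{-k}(1+\|w_k\|),
\label{two}
\end{equation}
where only the lower bound needs $\theta_k$ to be small.

If $qk\ge1$, then $a$ has an inner neighbour in $G_k$ with probability at least $c$, and so $\|w_k\|\ge ct$. Therefore $M>0$ for every $t$, with a lower bound that is uniform in $q$.

For $t\le\varepsilon/2$, use the upper bound with $k=n_*$ and the lower bound with $k=n_*+\lceil K_3/q\rceil$. By Eq.~(\ref{theta}) with $i=n_*$, a large constant $K_3$ makes $\theta_k$ small enough. The network $G_k$ contains a copy of $G_{n_*}$ on the edge $ab$, so $\|w_k\|\ge\|w_{n_*}\|/\hat Q$. Recall also that $\|w_{n_*}\|\ge c$. With Eq.~(\ref{prod}) we arrive at
\begin{equation}
M\asymp t\prod_{n<n_*}\frac{\lambda_q(x_n)}{m_q}.
\label{Mprod}
\end{equation}

\medskip
(e) {\em Summation along the flow.} We use the usual passage from a map with a marginal fixed point to an integral. Let $g(x)=q^{-1}\ln[m_q/\lambda_q(x)]$. This function and its derivative are bounded on $[0,2\varepsilon]$, uniformly in $q$. By Eq.~(\ref{mean}), $x_{n+1}-x_n=qf(x_n)[1+O(x_n^\ell)]$. Expand $1/f$ about $x_n$ to first order and use $2\ell-2\ge\ell$:
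\[
\int_{x_n}^{x_{n+1}}\frac{g}{f}\,dx=g(x_n)\Big[q-\frac{q^2}{2}f'(x_n)\Big]+O(qx_n^\ell).
\]
Since $qf'(x_n)=\ell\ln(x_{n+1}/x_n)+O(qx_n^\ell)$, this means that
\[
qg(x_n)=\int_{x_n}^{x_{n+1}}\frac{g}{f}\,dx+\frac{\ell}{2}\ln\frac{m_q}{\mu_q}\,\ln\frac{x_{n+1}}{x_n}+O(qx_n^\ell).
\]
Sum over $n<n_*$. By Eq.~(\ref{sum}) the errors add up to $O(1)$, and Eq.~(\ref{Mprod}) becomes Eq.~(\ref{main}).

Finally, for fixed $\tau$ the graph $G_{\lfloor\tau/q\rfloor}$ converges in law, as $q\to0$, to the continuously grown network. Fix $t$ and choose a sequence $q\to0$ along which $M$ converges. By Fatou's lemma, Eq.~(\ref{unif}) and its analogue for the other clusters hold for continuous growth with the limiting value of $M$. This value is positive, because the lower bound on $M$ is uniform in $q$. The error in Eq.~(\ref{main}) is also uniform in $q$, and the limit of that equation is Eq.~(\ref{cont}). The theorem is proved.

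\medskip
Thus the quenched disorder of the growth changes the order parameter by at most a bounded factor from the value (\ref{main}) given by the averaged functions $f$ and $\lambda$. We have not determined this factor. Transformations that never close a loop over the edge, or that emit detached components containing edges, lie outside the theorem, as do frustrated interactions.

\end{document}
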